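\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Sim}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\Lone}{\mathbf{L^1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{The relaxation limit of a multi-lane traffic model\\ with autonomous vehicles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
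\noindent
We study the multi-lane model of Goatin and Piccoli, in which balance laws for the lane densities are coupled to ODEs for autonomous vehicles (AVs), each blocking its own lane. We prove existence of solutions for any number of AVs, bounded data and measurable controls. We then characterize the limit of instantaneous lane changing, for any number of lanes with possibly different speed laws. The total density solves a scalar conservation law. As long as an AV is apart from the others, its velocity converges strongly, it obeys the original speed law, and it imposes a maximal $\Lone$-dissipative interface condition. For $M$ identical lanes the limit is exactly the moving bottleneck model of Delle Monache and Goatin with capacity fraction $\alpha=(M-1)/M$, contrary to what had been asserted for $M=2$.
\end{abstract}

\section{Introduction}

Macroscopic models of multi-lane roads assign a conservation law to each lane and describe lane changes by source terms~\cite{CC,HR}. Slow or controlled vehicles, such as AVs, are often described as moving bottlenecks. In the model of Delle Monache and Goatin~\cite{DMG}, one law governs the total density, and the vehicle leaves open a prescribed fraction $\alpha$ of the road capacity. Controls of bounded variation are treated in~\cite{GGLP}, stability in~\cite{LP}, and constraints along several given trajectories in~\cite{Sylla}. Goatin and Piccoli~\cite{GP} combined the two descriptions, and asked what becomes of their model when lane changes are fast.

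Their model for the densities $\brho=(\rho_1,\ldots,\rho_M)$, $\rho_j\in[0,R_j]$, on $M\geq2$ lanes is
\begin{equation}\label{eq:pde}
\del_t\rho_j+\del_xF_j(\rho_j)=\frac1\tau W_j(\brho),\qquad
W_j(\brho):=S_{j-1}(\rho_{j-1},\rho_j)-S_j(\rho_j,\rho_{j+1}),
\end{equation}
with $F_j(\rho)=\rho v_j(\rho)$, $S_0=S_M=0$ and relaxation time $\tau>0$. An AV on lane $i$, with trajectory $y$ and desired speed $u(t)\in[0,V_i]$, where $V_i:=v_i(0)$, satisfies
\begin{equation}\label{eq:ode}
\dot y=\min\{u,v_i(\rho_i^+)\},\qquad F_i(\rho_i^\pm)-\dot y\,\rho_i^\pm\leq0 .
\end{equation}
Here $\rho_i^\pm$ are the traces at $x=y(t)\pm$. The following conditions are assumed throughout.
\begin{itemize}
\item[{\bf (F)}] $F_j\in\mathbf{C^2}([0,R_j])$, $F_j''<0$ and $F_j(0)=F_j(R_j)=0$. In particular $v_j'<0$.
\item[{\bf (S0)}] $S_j$ is Lipschitz with constant $\Sim$ in each variable, non-decreasing in the first and non-increasing in the second, and $S_j(0,0)=S_j(R_j,R_{j+1})=0$.
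\end{itemize}
Set $V=\max_jV_j$ and $R=\sum_jR_j$. For $w\in[0,V]$, define $\hat\rho_j(w)$ by $v_j(\hat\rho_j(w))=\min\{w,V_j\}$, and let $\hat r(w)=\sum_j\hat\rho_j(w)$. Let $v:[0,R]\to[0,V]$ be the inverse of $\hat r$, and
\[
E_j(r):=\hat\rho_j(v(r)),\qquad f(r):=r\,v(r)=\sum_jF_j(E_j(r)).
\]
Thus $E(r)$ is the state of total density $r$ in which all occupied lanes move at the same speed. All these functions are Lipschitz, and the $E_j$ are non-decreasing. For the limit $\tau\to0$ we also assume:
\begin{itemize}
\item[{\bf (E)}] The states at which all the $S_j$ vanish are exactly the $E(r)$, $r\in[0,R]$, and $f$ is affine on no interval.
\end{itemize}
Condition {\bf (E)} holds for identical lanes if $S_j(a,b)=0$ implies $a=b$, which is the setting of the convergence theorems of~\cite{GP}. It also holds for affine $v_j$ with $V_1\leq\dots\leq V_M$ and the source of~\cite{HR},
\begin{equation}\label{eq:HR}
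S_j=\big(v_{j+1}(\rho_{j+1})-v_j(\rho_j)\big)^+\rho_j-\big(v_{j+1}(\rho_{j+1})-v_j(\rho_j)\big)^-\rho_{j+1},
\end{equation}
which is the setting of their simulations. In that case $f$ is piecewise quadratic, and in general not concave.

Theorem~1 of~\cite{GP} gives existence for one AV, with data and control of bounded variation. Theorem~2 there gives the limit $\tau\to0$ for identical lanes without AVs; see~\cite{ABBS} for a related system with different lanes. Theorem~3 there concerns two identical lanes, one AV and a uniformly strictly monotone source. It produces a weak solution of $\del_tr+\del_xf(r)=0$, which satisfies an entropy inequality if the velocities of the AV are assumed to converge strongly. No law is obtained for the limit trajectory. The authors conclude that the limit does not solve the model of~\cite{DMG}, and leave its characterization open.

We first extend the existence theorem to any number of AVs, bounded data and measurable controls (Theorem~\ref{thm:exist}). We make no use of total variation bounds, and we claim none.

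Our main result, Theorem~\ref{thm:relax}, characterizes the limit under {\bf (E)}, for any number of lanes and AVs. The velocity of an isolated AV converges strongly to $\dot y=\min\{u,v(r^+)\}$. The traces $(r^-,r^+)$ of the total density belong to a set that depends only on the lane and on $\dot y$. This set is a maximal $\Lone$-dissipative germ in the sense of~\cite{AKR}. For AVs that travel side by side, the trajectories and the limit data do not determine the limit density (Remark~\ref{rem:side}).

We then compute the germ (Theorem~\ref{thm:capacity}). For concave $f$ it is a flux constraint as in~\cite{CoGo,AGS}. For $M$ identical lanes the constraint is
\[
f(r^\pm)-\dot y\,r^\pm\leq\frac{M-1}{M}\,\max_{k\in[0,R]}\big(f(k)-\dot y\,k\big).
\]
So the limit \emph{is} the model of~\cite{DMG}, with $\alpha=(M-1)/M$, whatever the lane-changing rates. With one AV and a piecewise constant control below $V$, the whole family converges.

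Entropies centered at equilibria are a classical tool for monotone relaxation systems; see~\cite{ABBS} and the references there. Germs have been obtained by homogenization of junctions in~\cite{CFM}. The two new steps are an entropy estimate that controls the speed of the AV inside the layer of width $\tau$ surrounding it (Lemmas~\ref{lem:B} and~\ref{lem:speed}), and a comparison between solutions with different values of $\tau$ (Lemma~\ref{lem:key}), which avoids constructing the layer.

Uniqueness for fixed $\tau$ and the rate of convergence remain open. Outside the case of Theorem~\ref{thm:capacity}(iv), we prove convergence only along subsequences.

\section{Existence of solutions: front tracking and compactness}\label{sec:exist}

For a Lipschitz curve $y$, let $\delta_y$ be the measure $\varphi\mapsto\int\varphi(t,y(t))\,dt$. We start with a form of Tartar's compactness theorem~\cite{Tartar} and of Vasseur's trace theorem~\cite{Vasseur}. We recall their arguments, since our fluxes and curves are only Lipschitz.

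\begin{lemma}\label{lem:cc}
Let $h:[0,R]\to\R$ be Lipschitz and affine on no interval, and set
\[
A_k(\sigma)=\big((\sigma-k)^+,\,h(\max\{\sigma,k\})-h(k)\big).
\]
Let $\sigma^n,\sigma$ be functions of $(t,x)$ with values in $[0,R]$.
\begin{itemize}
\item[(a)] Suppose that, for $k=0$ and for a dense set of $k$, $\dv A_k(\sigma^n)=\mu_k^n+\dv Z_k^n$, where the measures $\mu^n_k$ are locally uniformly bounded, and the fields $Z_k^n$ are uniformly bounded and tend to $0$ in $\Lloc$. Then $(\sigma^n)$ is precompact in $\Lloc$.
\item[(b)] Suppose that every $\dv A_k(\sigma)$ is a locally finite measure, and let $y$ be Lipschitz. For a.e.\ $t_0$ there are traces $\sigma^\pm(t_0)$ such that, with $s=\dot y(t_0)$,
\[
\sigma(t_0+\eps t,y(t_0)+\eps x)\to\sigma^-(t_0)\one_{x<st}+\sigma^+(t_0)\one_{x>st}\quad\hbox{in }\Lloc\hbox{ as }\eps\to0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\langle\cdot\rangle$ be the Young measure of a subsequence at a generic point. Write $\bar\sigma=\langle\sigma\rangle$, $\bar h=\langle h\rangle$ and $(p(k),q(k))=\langle A_k\rangle$. Murat's lemma~\cite{Murat} and the div-curl lemma give $(k-\bar\sigma)q=(h(k)-\bar h)p$ for all $k$. In the interior of the convex hull of the support, put $\gamma=q/p$, so that $h(k)=\bar h+\gamma(k)(k-\bar\sigma)$. Since $q'=h'p'$, we get $\gamma'\,\big(p-(k-\bar\sigma)p'\big)=0$. The second factor equals $\langle(\sigma-\bar\sigma)\one_{\sigma>k}\rangle>0$. So $h$ is affine on the hull, which must be a point.

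(b) Cutting off near the curve, we find $\dv(A_k(\sigma)\one_{x>y})=\mu_k+a_k(t)\delta_y$. Here $\mu_k$ is carried by $\{x>y\}$, and $a_k$ is bounded and Lipschitz in $k$. Almost every $t_0$ has the following properties for all rational $k$: it is a Lebesgue point of $\dot y$ and $a_k$, and the ball of radius $\eps$ about $(t_0,y(t_0))$ has $|\mu_k|$-measure $o(\eps)$. By (a), the blow-ups at such a point are precompact on $\{x>st\}$. Any limit $\sigma_\infty$ satisfies $\dv(A_k(\sigma_\infty)\one_{x>st})=a_k(t_0)\delta_{st}$, with $a_k(t_0)$ extended to all $k$ by continuity. Hence, for a.e.\ $k$,
\[
(\del_t+h'(k)\del_x)\big(\one_{\sigma_\infty>k}\one_{x>st}\big)=-\del_ka_k(t_0)\,\delta_{st}.
\]
If $h'(k)\neq s$, it follows that $\one_{\sigma_\infty>k}=-\del_ka_k(t_0)/(h'(k)-s)$ on $\{x>st\}$. Such $k$ have positive measure in every interval. So $\sigma_\infty$ is a constant, independent of the subsequence. The left side is treated in the same way.
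\end{proof}

We will often use two standard facts about a bounded field $A=(A^t,A^x)$. Suppose that, outside finitely many Lipschitz curves, $\dv A$ is bounded above by a locally finite measure. Then a cut-off argument shows that $\dv A$ is a measure, whose local mass is controlled by these bounds. If moreover $A$ has traces on such a curve $y$, a blow-up shows that the part of $\dv A$ carried by $y$ is
\begin{equation}\label{eq:jump}
\big((A^x-\dot yA^t)^+-(A^x-\dot yA^t)^-\big)\,\delta_y ,
\end{equation}
where the superscripts $\pm$ denote traces.

Consider $N$ AVs, the $\ell$-th one being on lane $i_\ell$ with control $u_\ell$. On each lane they are ordered consistently with their initial positions, and the \emph{leader} of an AV is the next one on its lane, if any. Set $q_j(\rho,\kappa)=F_j(\max\{\rho,\kappa\})-F_j(\kappa)$.

\begin{definition}\label{def:sol}
A pair $(\brho,\by)$ is a solution with data $(\brho^0,\by^0)$ if:
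\begin{enumerate}
\item $\brho\in\mathbf{C^0}([0,+\infty[;\Lloc(\R;\prod_j[0,R_j]))$ and $\brho(0)=\brho^0$. Each $y_\ell$ is Lipschitz and non-decreasing, starts at $y^0_\ell$, and never passes its leader.
\item $\brho$ is a weak solution of~\eqref{eq:pde}, and for all $j$ and $\kappa\in[0,R_j]$
\begin{equation}\label{eq:EC}
\del_t(\rho_j-\kappa)^++\del_xq_j(\rho_j,\kappa)\leq\frac1\tau\one_{\rho_j>\kappa}W_j(\brho)+\sum_{\ell:\,i_\ell=j}\big(F_j(\kappa)-\dot y_\ell\kappa\big)^+\delta_{y_\ell}.
\end{equation}
\item For each AV, with $i=i_\ell$, and for a.e.\ $t$, we have $F_i(\rho_i^\pm)-\dot y_\ell\rho_i^\pm\leq0$ and $\dot y_\ell\leq\min\{u_\ell,v_i(\rho_i^+)\}$. The last relation is an equality unless the AV is at the position of its leader.
\end{enumerate}
\end{definition}

The traces exist by Lemma~\ref{lem:cc}, and item 2 is equivalent to the Kru\v zkov inequalities of~\cite[Definition 1]{GP}. We have dropped the integrability and the bounded variation required there, and specified what happens when two AVs meet on a lane.

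Item 3 and the Rankine--Hugoniot condition imply that an AV lets no traffic through on its own lane:
\begin{equation}\label{eq:zero}
F_i(\rho_i^\pm)=\dot y_\ell\rho_i^\pm,\qquad\hbox{that is,}\qquad
\del_t(\rho_i\one_{x>y_\ell})+\del_x(F_i(\rho_i)\one_{x>y_\ell})=\frac1\tau W_i(\brho)\one_{x>y_\ell}.
\end{equation}
We call a pair \emph{constrained} on an open set if it satisfies item 2 and~\eqref{eq:zero} there. Write $|\brho|=\sum_j|\rho_j|$ and $\Psi(\brho,\bsigma)=\sum_j\sgn(\rho_j-\sigma_j)(F_j(\rho_j)-F_j(\sigma_j))$.

\begin{lemma}\label{lem:kato}
Two constrained pairs with the same $\tau$ satisfy $\del_t|\brho-\bsigma|+\del_x\Psi(\brho,\bsigma)\leq0$ away from the AVs. If they have the same trajectories, this holds everywhere.
\end{lemma}

\begin{proof}
Away from the AVs this is the doubling of variables for weakly coupled systems~\cite{HN,HR}, since $\sum_j\sgn(\rho_j-\sigma_j)(W_j(\brho)-W_j(\bsigma))\leq0$ by {\bf (S0)}. The doubling applies on each lane outside the AVs of that lane. On those, \eqref{eq:jump} vanishes by~\eqref{eq:zero}.
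\end{proof}

\begin{theorem}\label{thm:exist}
Under hypotheses {\bf (F)} and {\bf (S0)}, let $\rho_j^0:\R\to[0,R_j]$ and $u_\ell:\R^+\to[0,V_{i_\ell}]$ be measurable, and let $\by^0\in\R^N$. For every $\tau>0$ there exists a solution in the sense of Definition~\ref{def:sol}. Two AVs on the same lane that are initially separated by a positive mass of traffic never meet.
\end{theorem}

As in~\cite{GP}, we combine front tracking with operator splitting. Let $F_j^\nu=\rho v_j^\nu$ be piecewise affine interpolants of $F_j$ on grids of vanishing size. Approximate in $\Lloc$ the densities by positive step functions with finitely many jumps, and the controls by step functions with values in $[0,v^\nu_{i_\ell}(0)[$. Approximate the initial positions by distinct points in the given order. Let $t^n=n\Delta t$, with $\Delta t\leq\tau/4\Sim$ tending to $0$ as $\nu\to\infty$.

At each $t^n$, $n\geq1$, we replace $\brho$ by $\brho+(\Delta t/\tau)W(\brho)$. This map is order preserving and fixes $0$ and $(R_1,\ldots,R_M)$. It therefore preserves $\prod_j[0,R_j]$. Since
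\begin{equation}\label{eq:mass}
W_j(\brho)\geq-2\Sim\rho_j,
\end{equation}
it also keeps the mass between consecutive AVs positive.

Between two such times we solve each lane exactly, without source and with flux $F_j^\nu$. The AVs cut the lane into packets, which we treat from front to back, extending each packet by zero to its left.
\begin{itemize}
\item The front packet evolves by Dafermos' polygonal method~\cite{Daf72}.
\item Suppose that the packet ahead of an AV is known. The left end $Z(t)$ of its support is piecewise affine, and is a front from $0$ to some $a>0$ with speed $v_j^\nu(a)$. The AV moves at speed $u^\nu$ when $y<Z$, and at speed $\min\{u^\nu,\dot Z\}$ when $y=Z$. Its trajectory is piecewise affine.
\item On each interval where the AV has a constant speed $s$, extend the packet behind it to the right by the positive root $a_s$ of $F_j^\nu(a)=sa$. Solve the Cauchy problem, and keep the part behind the AV. By comparison with the Riemann data $(0,a_s)$ and $(R_j,a_s)$, the solution stays equal to $a_s$ ahead of the AV. So the flux through the AV is zero.
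\end{itemize}
Each packet keeps its positive mass, so the AVs of a lane do not meet, and the procedure ends after finitely many steps. The resulting pair $(\brho^\nu,\by^\nu)$ is an entropy solution away from the AVs and from the times $t^n$. It satisfies~\eqref{eq:ode} for $F_j^\nu$ and $u^\nu_\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By construction and by convexity of $(\cdot-\kappa)^+$,
\begin{equation}\label{eq:ECnu}
\del_t(\rho_j^\nu-\kappa)^++\del_xq_j^\nu(\rho_j^\nu,\kappa)\leq\frac{\Delta t}\tau\sum_n\one_{\rho_j^\nu(t^n+)>\kappa}W_j(\brho^\nu(t^n-))\,\delta_{t=t^n}+C\sum_{\ell:\,i_\ell=j}\delta_{y^\nu_\ell}.
\end{equation}
By Lemma~\ref{lem:cc}(a), along a subsequence $\brho^\nu\to\brho$ in $\Lloc$ and $\by^\nu\to\by$ locally uniformly.

Let $\bar\brho^\nu(t)=\brho^\nu(t^n-)$ for $t\in[t^{n-1},t^n[$. The conservation law shows that $\bar\brho^\nu\rightharpoonup\brho$. Integrating~\eqref{eq:ECnu} in $\kappa$, we get $\int\bar\rho_j^\nu(t)^2\varphi\leq\int\rho_j^\nu(t)^2\varphi+C_\varphi\Delta t$ for test functions $\varphi(x)\geq0$. So $\bar\brho^\nu\to\brho$ strongly, and we can pass to the limit in the sources. We obtain~\eqref{eq:pde} and~\eqref{eq:zero}. We also obtain~\eqref{eq:EC} away from the AVs of lane $j$, first when $\{\rho_j=\kappa\}$ is a null set, and then for all $\kappa$ by approximation from above.

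On an AV of lane $j$, by~\eqref{eq:zero}, the term~\eqref{eq:jump} has density
\[
(F_j(\kappa)-\dot y_\ell\kappa)\big(\one_{\rho_j^->\kappa}-\one_{\rho_j^+>\kappa}\big).
\]
Both indicators vanish when the first factor is negative. This proves~\eqref{eq:EC}.

The limit is weakly continuous in time and satisfies $\int\rho_j(t)^2\varphi\leq\int(\rho_j^0)^2\varphi+C_\varphi t$. So it takes the initial datum strongly. An entropy solution of a scalar law with bounded source on an open cylinder is continuous in time with values in $\Lloc$~\cite{CG}. We apply this away from the AVs, which at each time occupy finitely many points, and obtain item~1.

It remains to prove the speed law. We drop the index $\ell$. Weak convergence gives $\dot y\leq u$, and~\eqref{eq:zero} gives $\dot y=v_i(\rho_i^+)$ whenever $\rho_i^+>0$. So it suffices to show that $\dot y\geq u$ at a.e.\ time at which $\rho_i^+=0$ and the AV is strictly behind its leader, if it has one. Whenever~\eqref{eq:ode} holds, we have
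\begin{equation}\label{eq:absorb}
q_i(\rho_i^+,\kappa)-\dot y(\rho_i^+-\kappa)^+=-\kappa\,(v_i(\kappa)-\dot y)\one_{\rho_i^+>\kappa}\leq-\kappa\big(\min\{u,v_i(\kappa)\}-\dot y\big)^+ .
\end{equation}
Indeed, $\dot y\leq v_i(\kappa)$ if $\rho_i^+>\kappa$, and $\dot y\geq\min\{u,v_i(\kappa)\}$ otherwise. This applies to the approximations. Near a point of the trajectory that is strictly behind the leader, we deduce in the limit
\[
\del_t\big((\rho_i-\kappa)^+\one_{x>y}\big)+\del_x\big(q_i(\rho_i,\kappa)\one_{x>y}\big)\leq C-\kappa\big(\min\{u,v_i(\kappa)\}-\dot y\big)\delta_y ,
\]
because the right-hand side is affine in $\dot y$. Where $\rho_i^+=0$, the left-hand side has no part on the curve. Hence $\dot y\geq\min\{u,v_i(\kappa)\}$ there, and we let $\kappa\to0$.

Finally, by~\eqref{eq:zero} and~\eqref{eq:mass}, the mass $m$ between two AVs of a lane satisfies $\dot m\geq-2\Sim m/\tau$. So it stays positive.
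\end{proof}

\section{Asymptotic behaviour away from the AVs}

From now on we assume {\bf (E)}. For $k\in[0,R]$, set
\[
\eta_k(\brho)=\sum_j(\rho_j-E_j(k))^+,\qquad\psi_k(\brho)=\sum_jq_j(\rho_j,E_j(k)).
\]
Summing~\eqref{eq:EC} over the lanes and using the monotonicity of the $S_j$, we get
\begin{equation}\label{eq:sum}
\del_t\eta_k(\brho)+\del_x\psi_k(\brho)+\frac1\tau D_k(\brho)\leq\sum_\ell\big(F_{i_\ell}(E_{i_\ell}(k))-\dot y_\ell E_{i_\ell}(k)\big)^+\delta_{y_\ell},
\end{equation}
where $D_k(\brho)=\sum_{j<M}\big|\one_{\rho_j>E_j(k)}-\one_{\rho_{j+1}>E_{j+1}(k)}\big|\,|S_j(\rho_j,\rho_{j+1})|$.

\begin{proposition}\label{prop:bulk}
Let $(\brho^n,\by^n)$ be solutions with $\tau_n\to0$, the same $\brho^0$ and controls, and convergent initial positions. Along a subsequence, $\by^n\to\by$ locally uniformly and $\brho^n\to E(r)$ in $\Lloc([0,+\infty[\times\R)$. The function $r\in\mathbf{C^0}([0,+\infty[;\Lloc)$ is a weak solution of
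\begin{equation}\label{eq:limit}
\del_tr+\del_xf(r)=0,\qquad r(0)=\sum_j\rho_j^0 .
\end{equation}
It is an entropy solution outside the curves $y_\ell$, and it has traces on them.
\end{proposition}

\begin{proof}
Put $\omega_j=v_j(\rho_j)$ if $\rho_j>0$, and $\omega_j=V$ otherwise. Then $\rho_j=\hat\rho_j(\omega_j)$, and $\rho_j>\hat\rho_j(w)$ if and only if $w>\omega_j$. By {\bf (E)}, $|S_j(\rho_j,\rho_{j+1})|\leq C|\omega_j-\omega_{j+1}|$. Therefore
\[
\int_0^VD_{\hat r(w)}(\brho)\,dw=\sum_j|\omega_j-\omega_{j+1}|\,|S_j|\geq\frac1C\sum_jS_j^2 .
\]
So~\eqref{eq:sum} shows that $\sum_jS_j^2=\mathcal O(\tau_n)$ in $\Lloc$. With $r^n=\sum_j\rho_j^n$, condition {\bf (E)} then gives $\brho^n-E(r^n)\to0$ in $\Lloc$.

We have $(\eta_k,\psi_k)(E(r))=A_k(r)$, with $h=f$ in Lemma~\ref{lem:cc}. That lemma and~\eqref{eq:sum} give the strong convergence, the entropy inequalities and the traces. The sum of the equations~\eqref{eq:pde} gives~\eqref{eq:limit} in the weak sense.

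To see that the initial datum is taken strongly, take a compact interval that contains no point $y_\ell(0)$. Apply Lemma~\ref{lem:kato} to $\brho^n$ and its translates in $x$. For small times, $\brho^n(t)$ has on this interval an $\Lone$ modulus of continuity in $x$ that does not depend on $n$ or $t$. So the weak convergence $r(t)\rightharpoonup r(0)$ is strong. Continuity at positive times follows again from~\cite{CG}.
\end{proof}

\section{Asymptotic behaviour at the AVs}

Fix a lane $i$ and a speed $s\in[0,V_i]$. Set
\[
g_s(r)=f(r)-sr,\qquad\Phi_s(a,c)=\sgn(a-c)\,(g_s(a)-g_s(c)),
\]
and denote by $P_s[a,b]$ the function equal to $E(a)$ for $x<st$ and to $E(b)$ for $x>st$.

For $a,b\in[0,\hat r(s)]$, consider the Riemann problem with datum $P_s[a,b](0,\cdot)$ and one AV, on lane $i$, with $y(0)=0$ and $u\equiv s$. We show in Lemma~\ref{lem:B} that it has a unique solution $\brho^\tau[a,b]$, and that the AV moves at speed $s$.

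\begin{definition}
The germ $\G_i(s)$ is the set of pairs $(a,b)\in[0,\hat r(s)]^2$ such that $\brho^\tau[a,b]\to P_s[a,b]$ in $\Lloc$ as $\tau\to0$.
\end{definition}

Since $\brho^\tau[a,b](t,x)=\brho^1[a,b](t/\tau,x/\tau)$, these are the jumps that persist for large times when $\tau=1$.

\begin{theorem}\label{thm:relax}
Under hypotheses {\bf (F)}, {\bf (S0)} and {\bf (E)}, let $(\brho^\tau,\by^\tau)$ be any solutions with the same measurable data $\brho^0$ and controls $u_\ell$, and with convergent initial positions. Every sequence $\tau\to0$ has a subsequence along which
\[
\brho^\tau\to E(r)\quad\hbox{in }\Lloc([0,+\infty[\times\R),\qquad\by^\tau\to\by\quad\hbox{locally uniformly},
\]
where $r\in\mathbf{C^0}([0,+\infty[;\Lloc)$ solves~\eqref{eq:limit} and is an entropy solution outside the trajectories. Let $I_\ell=\{t>0:y_\ell(t)\neq y_m(t)\hbox{ for all }m\neq\ell\}$. Then:
\begin{itemize}
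\item[(i)] $\dot y_\ell^\tau\to\dot y_\ell$ in $\Lloc(I_\ell)$, and for a.e.\ $t\in I_\ell$ the traces of $r$ on $y_\ell$ satisfy
\begin{equation}\label{eq:limitAV}
\dot y_\ell=\min\{u_\ell,v(r^+)\},\qquad(r^-,r^+)\in\G_{i_\ell}(\dot y_\ell).
\end{equation}
\item[(ii)] Each $\G_i(s)$ is a maximal $\Lone$-dissipative germ. That is, its pairs satisfy $g_s(a)=g_s(b)$, and $(a,b)\in[0,\hat r(s)]^2$ belongs to it if and only if
\begin{equation}\label{eq:diss}
\Phi_s(b,d)\leq\Phi_s(a,c)\qquad\hbox{for all }(c,d)\in\G_i(s).
\end{equation}
\item[(iii)] If the AVs meet only on a null set of times, these conditions determine $r$ uniquely from $r(0)$ and $\by$.
\end{itemize}
\end{theorem}

We first study the speed of a single AV, on lane $i$. The difficulty is that traffic overtakes it on the other lanes and merges just ahead of it, where it could slow it down. Write $G_j(\rho)=F_j(\rho)-\dot y\rho$. For $w\in[0,V_i]$, $k=\hat r(w)$ and $\kappa_j=\hat\rho_j(w)$, \eqref{eq:sum} and~\eqref{eq:jump} give
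\begin{equation}\label{eq:B}
\del_t(\eta_k\one_{x>y})+\del_x(\psi_k\one_{x>y})\leq B_w\,\delta_y,\qquad
B_w:=\sum_j\one_{\rho_j^+>\kappa_j}\big(G_j(\rho_j^+)-G_j(\kappa_j)\big).
\end{equation}

\begin{lemma}\label{lem:B}
There is a constant $C>0$, depending only on the $F_j$, with the following properties. Let $\chi_w(\lambda)=C((w-\lambda)^+)^2-\hat\rho_i(w)(w-\lambda)^+$.
\begin{itemize}
\item[(a)] $B_w\leq\chi_w(\dot y)+R(w-u)^+$ for a.e.\ $t$.
\item[(b)] Let $w_0\leq V_i$, and let $\pi$ be a finite positive measure on $[0,V_i]$ such that $\int\chi_w\,d\pi\geq0$ for all $w\in[0,w_0[$. Then $\pi([0,w_0[)=0$.
\item[(c)] The Riemann problem above has a unique solution, and $y(t)=st$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $F_j'(\kappa_j)\leq v_j(\kappa_j)\leq w$, so $G_j'(\kappa_j)\leq w-\dot y$. By uniform concavity, each term of $B_w$ with $j\neq i$ is at most a constant times $((w-\dot y)^+)^2$. By~\eqref{eq:absorb}, the term $j=i$ is at most $-\kappa_i(w-\dot y)^++\kappa_i(w-u)^+$.

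(b) Suppose that $\lambda_0:=\min\operatorname{supp}\pi<w_0$. Then $\hat\rho_i(\lambda_0)>0$, so we can choose $w\in\,]\lambda_0,w_0[$ with $C(w-\lambda_0)<\hat\rho_i(w)$. The function $\chi_w$ is negative on $[\lambda_0,w[$ and vanishes beyond. Hence $\int\chi_w\,d\pi<0$, a contradiction.

(c) A solution exists by Theorem~\ref{thm:exist}. For $w<s$, the entropy $\eta_{\hat r(w)}$ vanishes at $t=0$. Integrate~\eqref{eq:B} over $\{0<t<T,\ x<X-t\max_j\|F_j'\|_\infty\}$ with $X$ large, to get $\int_0^TB_w\,dt\geq0$. Apply (a) and (b) to the distribution of $\dot y$ on $[0,T]$. We find $\dot y\geq s$, hence $\dot y=s$. Uniqueness follows from Lemma~\ref{lem:kato}.
\end{proof}

Let $\Omega=\,]-2,2[\,\times\,]-2V-2,2V+2[$. We say that $(s,a,b)$ is \emph{attained} if there are solutions $(\brho^n,y^n)$ on $\Omega$, with $\tau_n\to0$ and exactly one AV, on lane $i$, such that
\[
u^n\to\bar u\hbox{ in }\Lone\hbox{ for some constant }\bar u,\qquad y^n\to st\hbox{ uniformly},\qquad\brho^n\to P_s[a,b]\hbox{ in }\Lone(\Omega).
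\]
It is \emph{exactly attained} if moreover $y^n(t)=st$ for all $n$. Translating $\brho^\tau[a,b]$ along the line $x=st$, we see that $(s,a,b)$ is exactly attained for every $(a,b)\in\G_i(s)$.

\begin{lemma}\label{lem:speed}
If $(s,a,b)$ is attained, then $s=\min\{\bar u,v(b)\}$ and $\dot y^n\to s$ in $\Lloc$. Moreover, $g_s(a)=g_s(b)$ and $a,b\in[0,\hat r(s)]$.
\end{lemma}

\begin{proof}
Let $w_0=\min\{\bar u,v(b)\}$, and let $\zeta(t)\geq0$ be a test function. Let $\pi$ be any weak limit of the images of $\zeta\,dt$ under $\dot y^n$. It is supported in $[0,\bar u]$.

For $w<w_0$ we have $\hat r(w)\geq b$, so the left-hand side of~\eqref{eq:B} tends to $0$ in distributions. Hence $\liminf\int\zeta B_w\,dt\geq0$. By Lemma~\ref{lem:B}, $\pi$ is supported in $[w_0,\bar u]$.

If $w_0<\bar u$, then $w_0=v(b)<V_i$. Put $\kappa_j=E_j(b)$, so that $\kappa_i>0$. Subtracting the conservation law from~\eqref{eq:B}, we get the same inequality for the entropy $\sum_j(\kappa_j-\rho_j)^+$, with boundary term
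\[
B'=\sum_j\one_{\rho_j^+<\kappa_j}\big(G_j(\kappa_j)-G_j(\rho_j^+)\big).
\]
As before, $\liminf\int\zeta B'\,dt\geq0$. Since $G_j$ is concave and $G_j(0)=0$, the $j$-th term is at most $G_j(\kappa_j)^+\leq\kappa_j(w_0-\dot y)^+$. If $\dot y>w_0$, then $v_i(\rho_i^+)>w_0$, so $\rho_i^+<\kappa_i$, and by~\eqref{eq:zero} the $i$-th term equals $-\kappa_i(\dot y-w_0)$. Thus
\[
B'\leq R(w_0-\dot y)^+-\kappa_i(\dot y-w_0)^+ ,
\]
and $\pi$ gives no mass to $]w_0,\bar u]$.

In all cases $\pi$ is concentrated at $w_0$. So $\dot y^n\to w_0$ in $\Lloc$, and $s=w_0$. Conservation of mass gives $g_s(a)=g_s(b)=b(v(b)-s)\geq0$, whence $a,b\leq\hat r(s)$.
\end{proof}

\begin{lemma}\label{lem:blowup}
In the setting of Proposition~\ref{prop:bulk}, for a.e.\ $t_0\in I_\ell$, the triple $(\dot y_\ell,r^-,r^+)(t_0)$ is attained on lane $i_\ell$ with $\bar u=u_\ell(t_0)$. It is exactly attained if $y_\ell^n(t)=st$ for all $n$. Moreover, $\dot y_\ell^n\to\dot y_\ell$ in $\Lloc(I_\ell)$.
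\end{lemma}

\begin{proof}
Let $e$ be any weak$^*$ limit of $|\dot y^n_\ell-\dot y_\ell|$. Take $t_0\in I_\ell$ at which the traces exist, and which is a Lebesgue point of $u_\ell$, $\dot y_\ell$ and $e$. Given $\eps_m\to0$, consider
\[
\brho^{n_m}\big(t_0+\eps_mt,\,y_\ell(t_0)+\eps_mx\big),\qquad y^m(t)=\frac{y_\ell^{n_m}(t_0+\eps_mt)-y_\ell(t_0)}{\eps_m}.
\]
These are solutions with relaxation time $\tau_{n_m}/\eps_m$. If $n_m\to\infty$ fast enough, the other AVs lie outside $\Omega$, the triple is attained by this sequence, and $\int_{-1}^1|\dot y^m-\dot y_\ell(t_0)|\,dt\to2e(t_0)$. Lemma~\ref{lem:speed} then gives $e(t_0)=0$.
\end{proof}

The next lemma compares two sequences whose relaxation times are unrelated. We use one member of the second sequence as a local test solution, and repeat a small copy of it along the trajectories of the first.

\begin{lemma}\label{lem:key}
If $(s,a,b)$ is attained and $(s,c,d)$ is exactly attained, then $\Phi_s(b,d)\leq\Phi_s(a,c)$.
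\end{lemma}

\begin{proof}
For a pair $(\brho,y)$, write $\tilde\brho(t,\xi)=\brho(t,y(t)+\xi)$. Let $P(\xi)=E(c)$ for $\xi<0$ and $P(\xi)=E(d)$ for $\xi>0$, and set
\[
\D(\varphi)=-\iint\Big(|\tilde\brho-P|\,\del_t\varphi+\big(\Psi(\tilde\brho,P)-\dot y\,|\tilde\brho-P|\big)\del_\xi\varphi\Big)\,d\xi\,dt .
\]
Constant equilibria solve~\eqref{eq:pde}. So, by Lemma~\ref{lem:kato}, every constrained pair satisfies
\begin{equation}\label{eq:Dneg}
\D(\varphi)\leq0\qquad\hbox{if $\varphi\geq0$ vanishes near $\xi=0$.}
\end{equation}
Fix non-negative $\zeta,\theta\in\mathbf{C^1_c}(]-1,1[)$ such that $\int\zeta=1$, $\theta=1$ near $0$, and $\theta$ is non-increasing in $|\xi|$. Let $\varphi_0=\zeta(t)\theta(\xi)$ and $\mathcal B=\{|t|<1,\,|\xi|<1\}$.

\emph{Step 1.} Given $\eps>0$, choose a member $\bsigma$ of the sequence that exactly attains $(s,c,d)$, such that $\|\tilde\bsigma-P\|_{\Lone(\mathcal B)}\leq\eps$. Call $\tau_*$ its relaxation time. Consider a constrained pair on $\mathcal B$ with relaxation time $\tau_*$ and trajectory $st$. Apply Lemma~\ref{lem:kato} to this pair and $\bsigma$, and then replace $\tilde\bsigma$ by $P$. This gives $\D(\varphi_0)\leq C_0\eps$, with $C_0$ independent of $\eps$.

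We claim that there is $K=K(\eps)$ such that every constrained pair on $\mathcal B$ with relaxation time $\tau_*$ and $0\leq\dot y\leq V_i$ satisfies
\begin{equation}\label{eq:local}
\D(\varphi_0)\leq(C_0+1)\eps+K\int_{-1}^1|\dot y-s|\,dt .
\end{equation}
Otherwise, since $\D(\varphi_0)$ is bounded, there is a sequence of such pairs with $y(0)=0$, $\dot y\to s$ in $\Lone$ and $\D(\varphi_0)>(C_0+1)\eps$. As $\tau_*$ is fixed, \eqref{eq:EC} and Lemma~\ref{lem:cc}(a) give a subsequence that converges in $\Lloc$. As in the proof of Theorem~\ref{thm:exist}, the limit is a constrained pair, with trajectory $st$. It satisfies $\D(\varphi_0)\geq(C_0+1)\eps$, a contradiction.

\emph{Step 2.} Let $(\brho^n,y^n)$ attain $(s,a,b)$, with functionals $\D_n$, and put $\lambda=\tau_n/\tau_*\to0$. Dilating by $1/\lambda$ around $(t_0,y^n(t_0))$ turns the relaxation time into $\tau_*$. So~\eqref{eq:local} gives, for $t_0\in\operatorname{supp}\zeta$,
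\[
\D_n\Big(\zeta\big(\tfrac{t-t_0}\lambda\big)\theta\big(\tfrac\xi\lambda\big)\Big)\leq\lambda(C_0+1)\eps+K\int_{t_0-\lambda}^{t_0+\lambda}|\dot y^n-s|\,dt .
\]
Multiply by $\zeta(t_0)/\lambda$ and integrate in $t_0$. The test function becomes $\zeta_\lambda(t)\theta(\xi/\lambda)$, where $\zeta_\lambda=\zeta*\lambda^{-1}\zeta(\cdot/\lambda)$. Add~\eqref{eq:Dneg} for $\zeta_\lambda(t)(\theta(\xi)-\theta(\xi/\lambda))$. For large $n$ we obtain
\[
\D_n\big(\zeta_\lambda(t)\theta(\xi)\big)\leq(C_0+1)\eps+2K\|\zeta\|_\infty\int_{-1}^1|\dot y^n-s|\,dt .
\]
By Lemma~\ref{lem:speed}, the integral tends to $0$. Since $\zeta_\lambda\to\zeta$ in $\mathbf{C^1}$ and $E$ is monotone, the left-hand side tends to $\Phi_s(b,d)-\Phi_s(a,c)$. Finally, let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Let $(a,b)\in[0,\hat r(s)]^2$ satisfy $\Phi_s(b,d)\leq\Phi_s(a,c)$ whenever $(s,c,d)$ is exactly attained. We show that $(a,b)\in\G_i(s)$. Let $E(\bar r)$ be any limit of $\brho^\tau[a,b]$ given by Proposition~\ref{prop:bulk}. By Lemma~\ref{lem:blowup}, $(s,\bar r^-,\bar r^+)$ is exactly attained for a.e.\ $t$. Let $p=a\one_{x<st}+b\one_{x>st}$. The entropy inequalities on the two sides of the AV and~\eqref{eq:jump} give
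\[
\del_t|\bar r-p|+\del_x\big(\sgn(\bar r-p)(f(\bar r)-f(p))\big)\leq\big(\Phi_s(b,\bar r^+)-\Phi_s(a,\bar r^-)\big)\delta_{st}\leq0 .
\]
Since $\bar r(0)=p(0)$, we get $\bar r=p$. All limits coincide, so $(a,b)\in\G_i(s)$.

By Lemmas~\ref{lem:speed} and~\ref{lem:key}, this applies to every attained triple. Hence $(s,a,b)$ is attained if and only if it is exactly attained, and if and only if $(a,b)\in\G_i(s)$. Statement (ii) now follows from the same two lemmas and the previous paragraph. The convergence and (i) follow from Proposition~\ref{prop:bulk} and Lemmas~\ref{lem:speed} and~\ref{lem:blowup}. For (iii), write Kru\v zkov's inequality for two solutions outside the trajectories. By~\eqref{eq:diss}, the terms~\eqref{eq:jump} are non-positive, so the solutions coincide.
\end{proof}

\section{The effective bottleneck}

Define the effective capacity
\[
Q_i(s)=\sup\{g_s(a):(a,b)\in\G_i(s)\},
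\]
and now write $G_j(\rho)=F_j(\rho)-s\rho$.

\begin{theorem}\label{thm:capacity}
Under the hypotheses of Theorem~\ref{thm:relax}, the following hold.
\begin{itemize}
\item[(i)] For every $s\in[0,V_i]$,
\[
\max_{k\in[0,\hat r(s)]}\sum_{j\neq i}G_j(E_j(k))\leq Q_i(s)\leq\sum_{j\neq i}\max_{[0,R_j]}G_j .
\]
The two bounds coincide if the lanes other than $i$ are identical, in particular if $M=2$.
\item[(ii)] Suppose that $g_s$ is strictly increasing and then strictly decreasing on $[0,\hat r(s)]$, as happens when $f$ is concave. Then $\G_i(s)$ consists of the pairs $(a,b)\in[0,\hat r(s)]^2$ such that
\begin{equation}\label{eq:limiter}
g_s(a)=g_s(b)\leq Q_i(s),\qquad\hbox{with equality if }a>b .
\end{equation}
\item[(iii)] For $M$ identical lanes and one AV, every limit $(r,y)$ solves the moving bottleneck model of~\cite{DMG,GGLP} with $\alpha=(M-1)/M$. That is, with $\mathcal F_\alpha(s)=\alpha\max g_s$, it satisfies~\eqref{eq:limit},
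\[
\dot y=\min\{u,v(r^+)\},\qquad f(r^\pm)-\dot y\,r^\pm\leq\mathcal F_\alpha(\dot y),
\]
and, for all $k\in[0,R]$,
\[
\del_t|r-k|+\del_x\big(\sgn(r-k)(f(r)-f(k))\big)\leq2\big(f(k)-\dot y\,k-\mathcal F_\alpha(\dot y)\big)^+\delta_y .
\]
\item[(iv)] Suppose that $f\in\mathbf{C^2}$ and $f''<0$, as for identical lanes. If there is one AV, and its control is piecewise constant with values below $V$, then the whole family $(\brho^\tau,y^\tau)$ converges as $\tau\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
We write $g=g_s$ and $Q=Q_i(s)$.

(i) By~\eqref{eq:zero}, the total flux of $\brho^\tau[a,b]$ through the AV is $\sum_{j\neq i}G_j(\rho_j^+)$. For $(a,b)\in\G_i(s)$ it converges weakly to $g(b)$, by conservation of mass on $\{x>st\}$. This gives the upper bound.

For the lower bound, suppose that $Q<\sum_{j\neq i}G_j(E_j(k))$ for some $k\leq\hat r(s)$. Since $G_i(E_i(k))\geq0$, we have $Q<g(k)$. Let $E(\bar r)$ be a limit of $\brho^\tau[k,k]$. At a.e.\ time its traces $(a,b)$ lie in $\G_i(s)$, so their flux $q=g(a)=g(b)$ is at most $Q$. In particular $a,b\neq k$. If $b<k<a$ on a set of times of positive measure, the limit of~\eqref{eq:sum} gives $g(k)-q\leq G_i(E_i(k))$ there, against our assumption. Hence the production of $|\bar r-k|$ at the AV, which is $(\sgn(b-k)-\sgn(a-k))(q-g(k))$, is non-positive. So $\bar r\equiv k$, a contradiction.

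Finally, $E_j(k)$ runs through $[0,\hat\rho_j(s)]$, which contains the maximum point of $G_j$. So the bounds coincide when the lanes $j\neq i$ are identical.

(ii) Let $a,b,c,d\in[0,\hat r(s)]$ satisfy $g(a)=g(b)=q\leq q'=g(c)=g(d)$. Then
\[
\Phi_s(b,d)-\Phi_s(a,c)=\big(\sgn(b-d)-\sgn(a-c)\big)(q-q').
\]
If $q<q'$, then $c$ and $d$ lie in the open interval $\{g>q\}$, and each of $a,b$ is an endpoint of it. So this expression is positive exactly when $q<q'$ and $a>b$. By~\eqref{eq:diss}, every pair of $\G_i(s)$ therefore satisfies~\eqref{eq:limiter}. Conversely, every pair satisfying~\eqref{eq:limiter} satisfies~\eqref{eq:diss}, and so belongs to $\G_i(s)$.

(iii) Here $f(r)=MF(r/M)$, with $F$ the common flux. By (i),
\[
Q_i(s)=(M-1)\max_\rho(F(\rho)-s\rho)=\mathcal F_\alpha(s).
\]
By (ii), a jump at the AV is either a classical shock, or a decreasing jump with flux $\mathcal F_\alpha(\dot y)$. The entropy inequality then follows from~\eqref{eq:jump}.

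(iv) Apply Proposition~\ref{prop:unique} below on the successive intervals where $u$ is constant. All subsequences have the same limit.
\end{proof}

\begin{remark}
For $M=2$, statement (iii) contradicts the conclusion drawn in~\cite[Remark~3]{GP}. The entropy inequality found there is the limit of~\eqref{eq:sum}, and it is indeed weaker than that of~\cite{DMG}. However, it already forces a decreasing jump to carry a flux of at least $\frac12\max g_s$. The flux cannot be larger, since only one lane is open.

The simulations in~\cite{GP} show traces at the AV that lie strictly between those of the bottleneck model. This is compatible with our result, because traces for $\tau>0$ need not converge to the traces of the limit. For their choice $F(\rho)=2\rho(1-\rho)$, $u=1$, an active constraint on lane 1 and maximal flux on lane 2 give the total densities $3/4$ and $1/4$ at the AV. The equilibria with the same flux are $(1\pm2^{-1/2})/2\approx0.85$ and $0.15$.
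\end{remark}

\begin{remark}
For the source~\eqref{eq:HR} with $v_j=V_j(1-\rho)$, the limit speed is $v(r)=\bar V(1-r/M)$ whenever all lanes are occupied, where $\bar V$ is the \emph{harmonic} mean of the $V_j$. The arithmetic mean was conjectured in~\cite[Section 5.2]{GP}. For their values $60$, $80$ and $100$, one finds $\bar V\approx76.6$.
\end{remark}

\begin{remark}\label{rem:side}
The condition on meeting times in Theorem~\ref{thm:relax}(iii) cannot be removed. Take two identical lanes with one AV each, both with control $s\in\,]0,V[$. Let $\rho_1^0=\rho_2^0\equiv k/2$, where $k>0$ is so small that $v(k)>s$ and $Vk\leq Q_1(s)$. Then $(k,k)\in\G_i(s')$ for all $s'\leq s$, by Theorem~\ref{thm:capacity}.

Suppose that the AVs start at a distance $d>0$. By~\eqref{eq:diss}, every limit equals $k$ as long as they are apart. So they both move at speed $s$ and stay apart. By a diagonal argument, the limit is still $r\equiv k$ for some distances $d(\tau)\to0$.

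If instead $d=0$, we may take $\rho_1=\rho_2$ equal to the solution for a single blocked lane. It does not depend on $\tau$, and it vanishes just ahead of the AVs. The two limits have the same data and trajectories, but different densities.
\end{remark}

\appendix

\section{Uniqueness for the limit problem}

For a quadratic flux and solutions of bounded variation, stability of the model of~\cite{DMG} is studied in~\cite{LP}. Our limits are only known to be bounded, so we give a direct argument, based on the Lax--Hopf formula for the cumulative vehicle count.

\begin{proposition}\label{prop:unique}
Let $f\in\mathbf{C^2}$ with $f''<0$, and consider one AV with a constant control $u<V$. For given initial data, there is at most one pair $(r,y)$ such that $r\in\mathbf{C^0}([0,+\infty[;\Lloc)$ solves~\eqref{eq:limit}, $r$ is an entropy solution outside $y$, and~\eqref{eq:limitAV} holds.
\end{proposition}

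\begin{proof}
We use $x-ut$ as the space variable. The flux becomes $g=g_u$, and the AV is at $\beta(t)=y(t)-ut$. Put $Q=Q_i(u)$, $\mu=-g'(\hat r(u))>0$ and
\[
L(\lambda)=\max_{k\in[0,R]}\big(g(k)-\lambda k\big),\qquad\Lambda=L(-\mu).
\]
The function $L$ is convex, non-increasing and $\mathbf{C^1}$, with $L'(g'(k))=-k$. It is strictly decreasing on $]-\infty,0]$, so $\Lambda>L(0)\geq Q$.

Let $U$ be the Lipschitz function with $\del_xU=-r$, $\del_tU=g(r)$ and $U(0,0)=0$, and let $n(t)=U(t,\beta(t))$. Then $\dot n=r^+(v(r^+)-\dot y)$, and~\eqref{eq:limitAV} gives
\[
\dot\beta\leq0,\qquad0\leq\dot n\leq Q,\qquad\dot\beta\,\dot n=0\qquad\hbox{a.e.}
\]
Since $\del_tU+\lambda\del_xU\leq L(\lambda)$ for all $\lambda$,
\begin{equation}\label{eq:cone}
n(t)\leq\Gamma_z(t,\beta(t))\quad\hbox{for all }z,\qquad\hbox{where }\Gamma_z(t,x):=U(0,z)+tL\Big(\frac{x-z}t\Big).
\end{equation}

\emph{Step 1.} We claim that, for a.e.\ $t$ with $\dot n<Q$ or $\dot\beta<0$, equality holds in~\eqref{eq:cone} for some $z$. If $\dot\beta<0$, we can take $(\beta(t)-z)/t\in[g'(R),-\mu]$.

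Through each point of continuity $(t,x)$ off the AV passes a backward characteristic~\cite[Chapter 11]{Daf}. It is a segment of slope $\lambda=g'(r(t,x))$ that extends to the AV or to the initial time, and along it $U$ has derivative $L(\lambda)$. If $x<\beta(t)$ and $\lambda>0$, it cannot meet the AV, because $\beta$ is non-increasing. If $x>\beta(t)$ and $\lambda<0$, it cannot either, since a meeting at $t'<t$ would give
\[
n(t)\geq U(t,x)=n(t')+(t-t')L(\lambda)>n(t')+(t-t')Q .
\]
In both cases $U(t,x)=\Gamma_{x-\lambda t}(t,x)$.

If $\dot\beta<0$, then $r^+>\hat r(u)$. If $\dot\beta=0$ and $\dot n<Q$, then~\eqref{eq:limiter} gives $g'(r^-)>0$ or $g'(r^+)<0$. The claim follows by letting $(t,x)$ tend to the AV through points where $r$ tends to the corresponding trace.

\emph{Step 2.} Let $(\tilde\beta,\tilde n)$ come from a second solution. Define the increasing bi-Lipschitz map $\vartheta$ by $\Lambda\vartheta(t)-n(\vartheta(t))=\Lambda t-\tilde n(t)$, and put $H(t)=t-\vartheta(t)$. Thus $H(0)=0$ and $\tilde n(t)=n(\vartheta(t))+\Lambda H(t)$. We claim that $H\leq0$.

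If not, the times $t$ such that $\dot H(t)>0$ and $H(t)>H(t')$ for all $t'<t$ form a set of positive measure. Choose one such that the a.e.\ statements above hold at $t$ for the second solution and at $\vartheta=\vartheta(t)$ for the first. From $\dot H(t)>0$ we get $\dot{\tilde n}(t)>\dot n(\vartheta)$. Hence $\dot{\tilde n}(t)>0$, $\dot{\tilde\beta}(t)=0$ and $\dot n(\vartheta)<Q$. By Step 1, $n(\vartheta)=\Gamma_z(\vartheta,\beta(\vartheta))$ for some $z$. By~\eqref{eq:cone} and the convexity of $L$,
\[
n(\vartheta)+\Lambda H(t)=\tilde n(t)\leq\Gamma_z(t,\tilde\beta(t))\leq n(\vartheta)+H(t)\,L\Big(\frac{\tilde\beta(t)-\beta(\vartheta)}{H(t)}\Big).
\]
Therefore
\begin{equation}\label{eq:contra}
\beta(\vartheta)\geq\tilde\beta(t)+\mu H(t)>\tilde\beta(t).
\end{equation}

Let $t_0\leq t$ be the first time at which $\tilde\beta$ takes the value $\tilde\beta(t)$. By~\eqref{eq:contra}, $t_0>0$. Times with $\dot{\tilde\beta}<0$ accumulate at $t_0$ from the left. So Step 1 gives $z_0$ and $k\in[\hat r(u),R]$ with
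\[
\tilde n(t_0)=\Gamma_{z_0}(t_0,\tilde\beta(t_0)),\qquad\tilde\beta(t_0)-z_0=t_0\,g'(k).
\]
The right derivative of $\tilde\beta$ at $t_0$ is zero. By~\eqref{eq:cone}, the upper right derivative of $\tilde n$ at $t_0$ is then at most $\del_t\Gamma_{z_0}=g(k)\leq0$. As $\tilde n$ is non-decreasing, $k=\hat r(u)$. As $\dot{\tilde n}(t)>0$, we also have $t_0<t$.

With $\vartheta_0=\vartheta(t_0)$, it follows that $n(\vartheta_0)=\tilde n(t_0)-\Lambda H(t_0)=U(0,z_0)+\Lambda\vartheta_0$. Now~\eqref{eq:cone} gives
\[
\beta(\vartheta)\leq\beta(\vartheta_0)\leq z_0-\mu\vartheta_0=\tilde\beta(t)+\mu H(t_0)<\tilde\beta(t)+\mu H(t),
\]
which contradicts~\eqref{eq:contra}.

\emph{Step 3.} Thus $H\leq0$, that is, $n\geq\tilde n$. By symmetry, $n=\tilde n$. At a.e.\ time with $\dot{\tilde\beta}<0$, Step 1 and~\eqref{eq:cone} give $\Gamma_z(t,\tilde\beta)=n(t)\leq\Gamma_z(t,\beta)$ for some $z>\tilde\beta(t)$, so $\beta\leq\tilde\beta$. Hence $(\beta-\tilde\beta)^+$ is non-increasing, and it vanishes. By symmetry, $\beta=\tilde\beta$. Theorem~\ref{thm:relax}(iii) then shows that the densities coincide.
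\end{proof}

\end{document}
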